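\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\KA}{K_{\mathrm{Airy}}}
\newcommand{\qNB}{q\mathrm{NB}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Baik-Rains fluctuations of the Stationary Higher Spin\\ Six Vertex Model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

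\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imamura, Mucciconi and Sasamoto that the height function of the stationary Higher Spin Six Vertex Model has Baik-Rains fluctuations near the characteristic line. We first derive a Fredholm determinant formula from an identity at a single vertex. We then pass to the stationary limit by Vitali's theorem and convexity, so that no rate of convergence is needed. An explicit contour replaces the original assumption, that $q$ is small and the model is nearly homogeneous, by one inequality between the parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The Stochastic Higher Spin Six Vertex Model was introduced by Corwin and Petrov \cite{CP} and developed in its inhomogeneous form by Borodin and Petrov \cite{BP}. It is an ensemble of random up-right paths whose degenerations include the $q$-TASEP, the $q$-Hahn TASEP and the ASEP. With step boundary conditions the $q$-moments of its height function are nested contour integrals, and the method of \cite{BC,BCS} sums them to a Fredholm determinant. When paths also enter at random from the horizontal axis, only finitely many of these moments exist, and the method does not apply as it stands.

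\subsection{KPZ universality and stationary initial conditions}

A stationary model in the KPZ class \cite{KPZ} is expected to have, along its characteristic line, fluctuations of exponent $1/3$ with the law found by Baik and Rains \cite{BR}. This was proved for the TASEP by Ferrari and Spohn \cite{FS}, for the KPZ equation in \cite{BCFV}, for the ASEP and the Stochastic Six Vertex Model by Aggarwal \cite{Agg}, and for the $q$-TASEP by Imamura and Sasamoto \cite{IS}. For the ASEP and the Stochastic Six Vertex Model, general initial data have since been treated in \cite{ACH}.

The higher spin case is the main theorem of Imamura, Mucciconi and Sasamoto \cite{IMS}. Their exact formula comes from a matching with $q$-Whittaker measures, an analytic continuation in the number of fused rows, and an elliptic Cauchy determinant. Bufetov, Mucciconi and Petrov \cite{BMP} later obtained formulas of this kind from Yang-Baxter fields. The asymptotic analysis in \cite{IMS} concerns a difference of two quantities of order $x^{1/3}$, and therefore needs control of the first correction to each of them. Our purpose is to shorten both halves of this proof.

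\subsection{The Model}

Fix $0\le q<1$, $u<0$, an integer $J\ge1$, and parameters $\xi_x>0$, $0\le s_x<1$ for $x\ge2$. Let $\m_x^t$ and $\jj_x^t$ be the numbers of paths leaving the vertex $(x,t)$ upward and to the right. The vertices with $x\ge2$, $t\ge1$ are sampled successively, subject to $\m_x^{t-1}+\jj_{x-1}^t=\m_x^t+\jj_x^t$. For $J=1$ we have $\jj_x^t\in\{0,1\}$ and
\begin{equation}\label{weights}
\Pp\left(\jj_x^t=1\mid \m_x^{t-1}=m,\ \jj_{x-1}^t=j\right)=\frac{1}{1-\xi_xs_xu}\times
\begin{cases}
-\xi_xs_xu\,(1-q^m), & j=0,\\
-\xi_xs_xu+s_x^2q^m, & j=1.
\end{cases}
\end{equation}
For general $J$ each row is the \emph{fusion} of $J$ such rows with spectral parameters $u,qu,\dots,q^{J-1}u$; see Section \ref{sec:fusion}.

Write $(z;q)_k=\prod_{i=0}^{k-1}(1-q^iz)$. The law $\qNB(b,p)$ gives mass proportional to $p^k(b;q)_k/(q;q)_k$ to $k\ge0$. By the $q$-binomial theorem its generating function is
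\begin{equation}\label{gf}
z\mapsto\frac{(bpz;q)_\infty\,(p;q)_\infty}{(pz;q)_\infty\,(bp;q)_\infty}.
\end{equation}
The \emph{double sided} boundary conditions with parameters $v,d$ are given by independent variables
\[
\m_x^0\sim\qNB\left(s_x^2,\,v/(\xi_xs_x)\right),\qquad \jj_1^t\sim\qNB\left(q^{-J},\,q^Jud\right),
\]
and the \emph{stationary} model is the case $v=d$. At $q=0$ all laws are understood as limits. The height function is
\[
\HH(x,t)=\jj_x^1+\dots+\jj_x^t-\m_2^0-\dots-\m_x^0 .
\]

\subsection{Methods}

The proof has three ingredients.

\emph{The exact formula.} We prove a contour integral formula for the $q$-moments directly in the double sided model, by induction on the vertices. The induction follows Bufetov and Korotkikh \cite{BK}, and the local relation behind it is of the kind used in \cite{BG,Lin}. The form of the integral and the two-body cancellation come from the half stationary $q$-TASEP in \cite{BCS}. The divergence of the high moments turns out to be harmless, because each Taylor coefficient in $v$ involves boundedly many entering paths. Comparison of Taylor coefficients also appears in the continuation arguments of \cite{Agg,IMS}; here it needs no auxiliary rows or parameters.

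\emph{The stationary limit.} As in \cite{BR,FS,IS,IMS}, the determinant describes the height minus an independent shift, and it vanishes at $v=d$. Its derivative there is $\E(\HH-n)_+$ up to a bounded error. Two classical facts now replace all remainder estimates. Bounded holomorphic functions that converge on a segment converge with their derivatives, and so do convex functions with a differentiable limit. The first is used in the variable $v$ and the second in $n$.

\emph{The contours.} One contour is a circle, as in \cite{Veto,IMS}. The other follows the outer branches of the Szeg\H{o} curve $|we^{1-w}|=1$ \cite{Sz}. Along it every row and every column satisfies the required inequality separately.

Besides standard analysis, we quote only the fusion property that defines the model for $J>1$, and one model independent residue identity from \cite{BC}. No result of \cite{IMS} is used.

\subsection{Results}

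We assume throughout that
\begin{equation}\label{hyp}
0<d<\inf_x\xi_xs_x,\qquad \sup_x\xi_xs_x<\infty,\qquad \sup_xs_x<1,\qquad q\,\sup_x\frac{2\xi_xs_x}{1+s_x^2}<d .
\end{equation}
For $k\ge0$ put
\[
a_k=\left(z\frac{\partial}{\partial z}\right)^{k+1}\log(uz;q)_J\Big|_{z=d},\qquad
h_k=\frac1x\sum_{y=2}^x\sum_{l\ge1}\frac{l^k(1-s_y^{2l})}{1-q^l}\left(\frac{d}{\xi_ys_y}\right)^l,
\]
and for $\varpi\in\mathbb R$ define
\begin{equation}\label{scaling}
\gamma=\left(\frac{h_2a_1-h_1a_2}{2a_1}\right)^{1/3},\qquad
\kappa_\varpi=\frac{h_1}{a_1}+\frac{2\gamma^2\varpi}{a_1x^{1/3}},\qquad
\eta_\varpi=\kappa_\varpi a_0-h_0+\frac{\gamma\varpi^2}{x^{2/3}} .
\end{equation}

\begin{theorem}\label{main}
Consider the stationary Higher Spin Six Vertex Model under \eqref{hyp}. For all real $\varpi$ and $r$,
\[
\lim_{x\to\infty}\Pp\left(\frac{\HH(x,\lfloor\kappa_\varpi x\rfloor)-\eta_\varpi x}{\gamma x^{1/3}}>-r\right)=F_\varpi(r),
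\]
where $F_\varpi$ is the Baik-Rains distribution of Definition \ref{def:BR}.
\end{theorem}

\begin{Remark}
\emph{This contains \cite[Theorem 1.5]{IMS}. There one fixes $a>d$ and $\nu\in[0,1)$, and assumes among other things that
\[
a\le\xi_xs_x\le a+R_a,\qquad \nu\le s_x^2\le\nu+R_\nu,\qquad q\le R_q,
\]
for sufficiently small positive radii, whose existence comes from a continuity argument. Condition \eqref{hyp} holds for any $R_a$, any $R_\nu<1-\nu$ and any $R_q<d(1+\nu)/(2a+2R_a)$. We also do not need the $h_k$ to converge. We make no claim when the last inequality in \eqref{hyp} fails.}

\emph{We have corrected two misprints in the statement in the preprint \cite{IMS}. The inequality inside the probability is printed there in the opposite direction, which would make the left side decreasing in $r$. Also, the $\varpi^2$ term of $\eta_\varpi$ is printed with an extra factor $2$; the value in \eqref{scaling} is the one prescribed in \cite[Section 6.1]{IMS}.}
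\end{Remark}

\subsection{Outline of the paper}

In Section \ref{sec:model} we compute the $q$-moments. In Section \ref{sec:fredholm} we derive the Fredholm determinant and relate it to the stationary model. In Section \ref{sec:asymptotics} we prove Theorem \ref{main}. Appendix \ref{app} contains the two contour estimates.

\section{Stochastic Higher Spin Six Vertex Model}\label{sec:model}

\subsection{Fused and unfused rows}\label{sec:fusion}

The model does not change if $\xi_x,u,v,d$ are replaced by $\xi_x/d,ud,v/d,1$. We therefore take $d=1$, and write
\[
\alpha_y=\xi_ys_y,\qquad \nu_y=s_y^2,\qquad \underline\alpha=\inf_{y\ge2}\alpha_y>1,\qquad \overline\alpha=\sup_{y\ge2}\alpha_y .
\]
By \eqref{hyp} we can fix $R>\overline\alpha$ such that
\begin{equation}\label{R}
qR<1\qquad\text{and}\qquad R\ge\frac{2\alpha_y}{1+\nu_y}\quad\text{for all }y\ge2.
\end{equation}

The fused weights are defined by the following property (\cite[Section 3]{CP}, \cite[Section 5]{BP}). Group the rows of an unfused model into blocks with spectral parameters $u,qu,\dots,q^{J-1}u$. Suppose that the left inputs of different blocks are independent, and that the input $(j_1,\dots,j_J)$ of a block has, given its sum, a law proportional to $q^{\sum_i(i-1)j_i}$. Then the occupation numbers between blocks and the horizontal totals within blocks form the fused model.

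Independent Bernoulli inputs with odds $-uq^{i-1}$ have this form. Their sum has generating function $(uz;q)_J/(u;q)_J$, so its law is $\qNB(q^{-J},q^Ju)$. Hence $\HH(x,t)$ has the law of the height at $(x,N)$, with $N=Jt$, in an unfused model.

From now on we work in the unfused model with row parameters $\beta_1,\dots,\beta_N\ge0$. In the application, $\beta_i$ runs $t$ times through $-u,\dots,-q^{J-1}u$. The variable $\jj_1^i$ is Bernoulli with mean $\beta_i/(1+\beta_i)$, and \eqref{weights} reads
\begin{equation}\label{rule}
\Pp(\jj_y^i=1\mid m,j)=\frac{\alpha_y\beta_i(1-q^m)+j\,(\nu_y+\alpha_y\beta_i)q^m}{1+\alpha_y\beta_i}.
\end{equation}
We write $\E_v$ for the expectation when $\m_y^0\sim\qNB(\nu_y,v/\alpha_y)$.

\subsection{$q$-moments of the shifted height function}

In this subsection $q>0$. Put $(\alpha_1,\nu_1)=(1,0)$, and for $v<1$ let $\m=\m_1^0\sim\qNB(0,v)$ be independent of the model. Define
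\[
X_{(y,i)}=q^{\HH(y,i)-\m}\quad(y\ge1),\qquad X_{(0,i)}=0,\qquad
\psi_{(y,i)}(z)=\prod_{l=1}^i\frac{1+q\beta_lz}{1+\beta_lz}\prod_{l=1}^y\frac{1-\nu_lz/\alpha_l}{1-z/\alpha_l}.
\]
Let $0\le v<q^k$. For $l=1,\dots,k$ let $C_l$ be the positively oriented boundary of the $\delta_l$-neighborhood of $[q^{k-l},\overline\alpha]$. The numbers $\delta_1>\dots>\delta_k>0$ are taken so small that all contours lie in $\Re z>v/q$. Thus $C_l$ surrounds $C_j$ and $qC_j$ for $j>l$.

\begin{Prop}\label{prop:moments}
Let $p_l=(y_l,i_l)$ with $y_1\ge\dots\ge y_k\ge0$ and $0\le i_1\le\dots\le i_k\le N$. Then
\begin{equation}\label{moments}
\E_v\left(X_{p_1}\cdots X_{p_k}\right)=(-1)^kq^{\binom k2}\oint_{C_1}\!\cdots\oint_{C_k}\prod_{l<j}\frac{z_l-z_j}{z_l-qz_j}\prod_{l=1}^k\frac{\psi_{p_l}(z_l)}{z_l-v/q}\,\frac{dz_l}{2\pi\ii}.
\end{equation}
\end{Prop}

\begin{proof}
The left side is finite because $X_{(y,i)}\le q^{-\m_1^0-\dots-\m_y^0}$ and $v<q^k$. We use induction on $\sum_l(y_l+i_l)$.

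\emph{Boundary points.} If $y_k=0$ both sides vanish, since the integrand has no pole inside $C_k$. Suppose that $y_k\ge1$ and all $i_l=0$. The integrand is $O(z_1^{-2})$ at infinity, because $\nu_1=0$, and its only pole outside $C_1$ is $z_1=v/q$. At that pole
\[
\frac{z_1-z_j}{z_1-qz_j}\cdot\frac1{z_j-v/q}=\frac1q\cdot\frac1{z_j-v/q^2}.
\]
We are left with $\psi_{p_1}(v/q)$ times the same expression in $k-1$ variables, with $v/q$ in place of $v$. The right side of \eqref{moments} is therefore $\prod_l\psi_{p_l}(vq^{-l})$. The left side is $\prod_y\E_v(q^{-k_y\m_y^0})$ with $k_y=\#\{l:y_l\ge y\}$. The two agree, since \eqref{gf} gives
\[
\E_v\big(q^{-k_y\m_y^0}\big)=\prod_{l=1}^{k_y}\frac{1-\nu_yvq^{-l}/\alpha_y}{1-vq^{-l}/\alpha_y}.
\]

\emph{The local relation.} Otherwise let $\NE=(y,i)$ be the rightmost of the points $p_l$ in the top row $i=i_k$. It occupies $h\ge1$ consecutive positions of the list. Put $\SE=(y,i-1)$, $\SW=(y-1,i-1)$, $\NW=(y-1,i)$, and abbreviate $\alpha_y,\nu_y,\beta_i$ to $\alpha,\nu,\beta$. We claim that both sides of \eqref{moments}, extended linearly, are unchanged when the content of these $h$ positions is replaced according to
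\begin{equation}\label{local}
\NE^h\ \longmapsto\ \SE^h+\frac{1-q^h}{1-q}\,\SE^{h-1}\Lambda,\qquad
\Lambda=\frac{(1-q)\alpha\beta\,(\SW-\SE)+(\nu+\alpha\beta)(\NW-\SW)}{1+\alpha\beta}.
\end{equation}
The new lists are again ordered and have smaller $\sum_l(y_l+i_l)$, so the claim completes the induction.

For the left side, condition on the rows below $i$ and on the part of row $i$ to the left of $y$. This determines $X_{\SE},X_{\SW},X_{\NW}$ and every factor other than $X_{\NE}=q^{\jj_y^i}X_{\SE}$. Let $\pi$ be the conditional probability that $\jj_y^i=1$. Then
\[
\E_v(X_{\NE}^h\mid\cdot\,)=X_{\SE}^h-(1-q^h)\,\pi X_{\SE}^h,
\]
and we need $X_\Lambda=-(1-q)\pi X_{\SE}$. For $y\ge2$ this is \eqref{rule}, since $X_{\SW}=q^mX_{\SE}$ and $X_{\NW}=q^jX_{\SW}$. For $y=1$ it holds because $X_{\SW}=X_{\NW}=0$ and $\pi=\beta/(1+\beta)$.

For the right side, put $e(z)=\frac{1+q\beta z}{1+\beta z}-1$, so that $\psi_{\NE}=(1+e)\psi_{\SE}$. Clearing denominators verifies the two identities
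\[
\psi_\Lambda=e\,\psi_{\SE},\qquad
e(z)\big(1+e(z')\big)-q\,e(z')=-\frac{(1-q)\beta\,(z-qz')}{(1+\beta z)(1+\beta z')}.
\]
An integrand that contains $z_l-qz_{l+1}$ times a function symmetric in $z_l,z_{l+1}$ contributes zero. Indeed, the pole between these two variables cancels, $C_l$ can be moved to $C_{l+1}$, and what remains is antisymmetric. Call the variables of the block $z_1,\dots,z_h$ and let $T_l=e(z_l)\prod_{l<j\le h}(1+e(z_j))$. By the second identity, $T_l$ may be replaced by $qT_{l+1}$ under the integral. Hence
\[
\prod_{l=1}^h\big(1+e(z_l)\big)=1+\sum_{l=1}^hT_l\qquad\text{may be replaced by}\qquad 1+\frac{1-q^h}{1-q}\,e(z_h).
\]
By the first identity this is \eqref{local}.
\end{proof}

\section{Fredholm determinant formulas}\label{sec:fredholm}

\subsection{The double sided model}

Write $\HH=\HH(x,N)$ and define
\begin{gather*}
G(z)=\prod_{i=1}^N(1+\beta_iz)\prod_{y=2}^x\frac{(z/\alpha_y;q)_\infty}{(\nu_yz/\alpha_y;q)_\infty},\qquad
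F(z)=G(z)\,\frac{(z;q)_\infty}{(v/z;q)_\infty},\\
\phi(j)=\frac1{(-q^j;q)_\infty},\qquad S(z)=\sum_{j\in\mathbb Z}\frac{z^j}{1+q^{-j}}\qquad(1<|z|<1/q).
\end{gather*}
Since $(1+q^{-j})^{-1}=\mathbf 1_{j<0}+O(q^{|j|})$, we have
\begin{equation}\label{S}
S(z)=\frac1{z-1}+\big(\text{a function holomorphic in }q<|z|<1/q\big).
\end{equation}
Fredholm determinants on contours are taken with respect to $dw/2\pi\ii$. The next formula is a variant of \cite[Theorem 1.3]{IMS}; see also \cite[Section 9]{BMP}.

\begin{Prop}\label{prop:det}
Let $0\le v<\rho<1$ and $n\in\mathbb Z$. Let $\Gamma$ be a positively oriented loop around $[1,\overline\alpha]$ in the region $\Re w>0$, $\rho<|w|<\rho/q$. Then
\begin{equation}\label{det}
\E_v\,\phi(\HH-\m-n)=\det(\mathbf 1+K)_{L^2(\Gamma)},\qquad
K(w,w')=\oint_{|z|=\rho}\frac{(w/z)^nS(w/z)}{w'-z}\,\frac{F(z)}{F(w)}\,\frac{dz}{2\pi\ii z}.
\end{equation}
\end{Prop}

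We use the following residue identity, with its sum over partitions written as a sum over compositions.

\begin{Lemma}[{\cite[Proposition 3.2.1]{BC}}]\label{lem:BC}
Let $0<q<1/\overline\alpha$, and let $f$ be a rational function whose poles on or inside $C_1$ all lie in $[1,\overline\alpha]$. Then
\begin{multline*}
\frac{(-1)^kq^{\binom k2}}{(q;q)_k}\oint_{C_1}\!\cdots\oint_{C_k}\prod_{l<j}\frac{z_l-z_j}{z_l-qz_j}\prod_{l=1}^k\frac{f(z_l)\,dz_l}{2\pi\ii z_l}\\
=\sum_{\ell\ge1}\frac1{\ell!}\sum_{\substack{k_1,\dots,k_\ell\ge1\\ k_1+\dots+k_\ell=k}}\oint\!\cdots\oint\det_{i,j=1}^\ell\left(\frac1{q^{k_i}w_i-w_j}\right)\prod_{j=1}^\ell f(w_j)f(qw_j)\cdots f(q^{k_j-1}w_j)\frac{dw_j}{2\pi\ii},
\end{multline*}
where each $w_j$ runs over a thin loop around $[1,\overline\alpha]$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Both sides are continuous at $q=0$, so assume $q>0$. For $\zeta\in\mathbb C\setminus(-\infty,0]$ let $K_\zeta$ be the kernel obtained from $K$ by replacing $(w/z)^nS(w/z)$ with $\sum_{j\in\mathbb Z}\frac{\zeta q^j}{1+\zeta q^j}(w/z)^j$. With $X=X_{(x,N)}$ we prove
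\begin{equation}\label{zeta}
\E_v\left(\frac1{(-\zeta X;q)_\infty}\right)=\det(\mathbf 1+K_\zeta)_{L^2(\Gamma)},
\end{equation}
which is \eqref{det} when $\zeta=q^{-n}$. Both sides are holomorphic in $|v|<\rho$. Fix $l\ge0$ and let $[v^l]$ denote the coefficient of $v^l$. This coefficient is holomorphic in $\zeta$ on both sides, so it suffices to compare the two for small $\zeta$.

The probability of given values of $\m_1^0,\dots,\m_x^0$ is divisible by $v^{\m_1^0+\dots+\m_x^0}$. So $[v^l]$ of the left side involves only the finitely many values $X=q^j$ with $-l\le j\le N$. For $|\zeta|<q^l$ the $q$-binomial theorem shows that it equals
\begin{equation}\label{coef}
\sum_{k\ge0}\frac{(-\zeta)^k}{(q;q)_k}\,[v^l]\,\E_v(X^k).
\end{equation}

On the right side, replace $F(z)$, but not $F(w)$, by its Taylor polynomial $F_l(z)$ of degree $l$ in $v$. This does not change $[v^l]$ of the determinant. The function $F_l(z)/(w'-z)$ has a Laurent expansion $\sum_{j\ge-l}c_jz^j$ in $0<|z|\le\rho$. Since $|qw|<\rho$, for $|\zeta|<q^l$ the modified kernel is
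\[
\frac1{F(w)}\sum_{j\ge-l}\frac{\zeta q^j}{1+\zeta q^j}\,c_jw^j=\sum_{k\ge1}(-\zeta)^k\,\frac{F_l(q^kw)}{F(w)}\,\frac1{q^kw-w'} .
\]
Its determinant is therefore holomorphic at $\zeta=0$. For fixed $k$ and $v\to0$, the coefficient of $(-\zeta)^k$ in this determinant equals, up to $O(v^{l+1})$, the right side of Lemma \ref{lem:BC} for
\[
f(z)=\frac{F(qz)}{F(z)}=\frac{z\,\psi_{(x,N)}(z)}{z-v/q}.
\]
Here no pole separates $\Gamma$ from the thin loop, because $\Gamma$ lies in $\rho<|w|<\rho/q$. By Proposition \ref{prop:moments} that expression is $\E_v(X^k)/(q;q)_k$. Thus $[v^l]$ of the right side of \eqref{zeta} is also \eqref{coef}.
\end{proof}

\subsection{The stationary specialization}

Let $\mathcal Q(v)$ denote the left side of \eqref{det}, and write $j_+=\max(j,0)$.

\begin{Lemma}\label{lem:stat}
The function $\mathcal Q$ extends holomorphically to $|v|<\underline\alpha$. It satisfies $\mathcal Q(1)=0$ and
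\[
\left|\mathcal Q'(1)+\E_1(\HH-n)_+\right|\le C,
\]
where $C$ depends only on $q$.
\end{Lemma}

\begin{proof}
Averaging over $\m$ gives
\[
\mathcal Q(v)=(v;q)_\infty\sum_{k\ge0}\frac{v^k}{(q;q)_k}\,\E_v\,\phi(\HH-n-k).
\]
The weights of $\m_2^0,\dots,\m_x^0$ are holomorphic and locally uniformly summable in $|v|<\underline\alpha$. Moreover $\phi(\HH-n-k)\le\phi(N-n-k)$, which decays in $k$ faster than any exponential. This gives the extension. Since $(v;q)_\infty=(1-v)(qv;q)_\infty$, we find $\mathcal Q(1)=0$ and
\[
-\mathcal Q'(1)=\E_1\sum_{k\ge0}(q^{k+1};q)_\infty\,\phi(\HH-n-k).
\]
The sum differs from $\sum_{k\ge0}\mathbf 1_{\HH-n-k>0}=(\HH-n)_+$ by at most
\[
\sum_{k\ge0}\big(1-(q^{k+1};q)_\infty\big)+\sum_{j\in\mathbb Z}\big|\phi(j)-\mathbf 1_{j>0}\big|<\infty.\qedhere
\]
\end{proof}

\section{Asymptotics along the characteristic line}\label{sec:asymptotics}

\subsection{The KPZ scaling}

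We take the limit law in the form used in \cite{IMS}. Let $\KA(\lambda,\mu)=\int_0^\infty\mathrm{Ai}(\lambda+y)\mathrm{Ai}(\mu+y)\,dy$ act on $L^2(r,\infty)$. Put $F_2(r)=\det(\mathbf 1-\KA)>0$ and $\langle f_1,f_2\rangle=\int_r^\infty f_1f_2$.

\begin{Def}[Baik-Rains distribution]\label{def:BR}
Let $\Upsilon_\varpi=\Upsilon^{(1)}_\varpi+\Upsilon^{(2)}_\varpi$, where
\[
\Upsilon^{(1)}_\varpi(\lambda)=e^{\varpi^3/3-\lambda\varpi},\qquad
\Upsilon^{(2)}_\varpi(\lambda)=\int_{e^{-2\pi\ii/3}\infty}^{e^{2\pi\ii/3}\infty}\frac{e^{-\omega^3/3+\lambda\omega}}{\omega+\varpi}\,\frac{d\omega}{2\pi\ii},
\]
and the contour passes to the left of $-\varpi$. Then $F_\varpi=\chi_\varpi'$, where $\chi_\varpi$ is the smooth function
\[
\chi_\varpi(r)=F_2(r)\Big(r-\varpi^2-\sum_{(i,j)\ne(1,1)}\big\langle\Upsilon^{(i)}_{-\varpi},\Upsilon^{(j)}_\varpi\big\rangle-\big\langle\Upsilon_\varpi,(\mathbf 1-\KA)^{-1}\KA\Upsilon_{-\varpi}\big\rangle\Big).
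\]
\end{Def}

Below, $c$ and $C$ are positive constants independent of $x$. The $h_k$ are bounded, and $a_2\le a_1$ because
\[
a_1=\sum_{i=1}^Jp_i(1-p_i),\qquad a_2=\sum_{i=1}^Jp_i(1-p_i)(1-2p_i),\qquad p_i=\frac{\beta_i}{1+\beta_i}.
\]
Hence $2\gamma^3\ge h_2-h_1\ge c$, and $c\le\gamma\le C$. Fix $\varpi$ and $r$, and set
\[
\sigma=\gamma x^{1/3},\qquad t=\lfloor\kappa_\varpi x\rfloor,\qquad N=Jt,\qquad n=\lfloor\eta_\varpi x-r\sigma\rfloor .
\]
The function $g(\theta)=\log\big(G(e^\theta)/G(1)\big)$ is holomorphic and $O(x)$ in a fixed disk around $0$, and $g^{(k+1)}(0)=ta_k-xh_k$. By \eqref{scaling},
\[
g'(0)-n=(r-\varpi^2)\sigma+O(1),\qquad g''(0)=2\varpi\sigma^2+O(1),\qquad g'''(0)=-2\sigma^3+O(\sigma^2).
\]
Therefore, locally uniformly and with all derivatives,
\begin{equation}\label{Theta}
\Theta_x(Z):=g(Z/\sigma)-\frac{nZ}\sigma\ \longrightarrow\ \Theta(Z):=-\frac{(Z-\varpi)^3}3+rZ-\frac{\varpi^3}3 .
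\end{equation}
For arbitrary $Z$ we read $e^{\Theta_x(Z)}$ as $z^{-n}G(z)/G(1)$ with $z=e^{Z/\sigma}$.

\subsection{The Baik-Rains limit}

Put $Q_x(\epsilon)=\mathcal Q(e^{-\epsilon/\sigma})$. By Lemma \ref{lem:stat}, for large $x$ this function is holomorphic in a neighborhood of $|\epsilon|\le1$.

\begin{Prop}\label{prop:limit}
For large $x$ we have $|Q_x(\epsilon)|\le C$ on $|\epsilon|\le1$. For real $0<\epsilon<1$,
\[
\lim_{x\to\infty}Q_x(\epsilon)=Q_\infty(\epsilon):=\det\left(\mathbf 1-\KA-\epsilon\,\Upsilon_{\varpi+\epsilon}\otimes\Upsilon_{-\varpi}\right)_{L^2(r,\infty)} .
\]
\end{Prop}

The last determinant is defined by its Fredholm series. Its kernel is the Airy kernel with two parameters \cite{BPe}.

\begin{proof}
\emph{Contours.} Let $L=|\varpi|+2$, and use the variables $z=e^{Z/\sigma}$, $w=e^{W/\sigma}$. Define two positively oriented contours:
\begin{itemize}
\item $\mathcal Z$ is the circle $|z|=e^{-L/\sigma}$ together with the small circle $|Z+\epsilon|=|\epsilon|/3$;
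\item $\mathcal W$ is the loop $D_{e^{L/\sigma}}$ of Appendix \ref{app} together with the small circle $|W|=|\epsilon|/3$.
\end{itemize}
For real $0<\epsilon\le1$ apply Proposition \ref{prop:det} with $\rho=e^{-\epsilon/(2\sigma)}$. The loop $D_{e^{L/\sigma}}$ surrounds $\alpha_2,\dots,\alpha_x$, and the small circles surround $w=1$ and $z=v$. Since $qR<1$, for large $x$ we can move $\Gamma$ to $\mathcal W$, and then the $z$ contour to $\mathcal Z$, without crossing a pole. We obtain $Q_x(\epsilon)=\det(\mathbf 1+\mathsf K_x)_{L^2(\mathcal W)}$, where
\begin{gather*}
\mathsf K_x(W,W')=\int_{\mathcal Z}\frac{S(e^{(W-Z)/\sigma})}{\sigma}\cdot\frac{1}{\sigma(1-e^{(Z-W')/\sigma})}\cdot\frac{P_x(Z)}{P_x(W)}\;e^{\Theta_x(Z)-\Theta_x(W)}\,\frac{dZ}{2\pi\ii},\\
P_x(Z)=\frac{(e^{Z/\sigma};q)_\infty}{(e^{-(Z+\epsilon)/\sigma};q)_\infty}.
\end{gather*}
For complex $0<|\epsilon|\le1$ the two contours stay at distance at least $|\epsilon|/3$ in the variables $Z,W$. By \eqref{S} the determinant is then still defined. It is holomorphic in $\epsilon$, because the contours can be frozen locally. So the formula holds for all $0<|\epsilon|\le1$.

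\emph{Bounds.} In this step constants may depend on $|\epsilon|$. By \eqref{S} and $qR<1$, the first two factors of the integrand are $O(|W-Z|^{-1})$ and $O(|W'-Z|^{-1})$. On both contours $|P_x(Z)|$ is comparable to $|Z|/|Z+\epsilon|$. Thus the first three factors are bounded, and their pointwise limits are
\[
\frac1{W-Z},\qquad \frac1{W'-Z},\qquad \frac{Z(W+\epsilon)}{(Z+\epsilon)W}.
\]
On the small circles $\Theta_x$ is bounded, by \eqref{Theta}. Since $\Theta''(-L)\ge4$, Lemma \ref{lem:circle} gives
\[
\big|e^{\Theta_x(-L+\ii Y)}\big|\le\exp\big\{\Theta_x(-L)-\sigma^2(1-\cos(Y/\sigma))\,\Theta_x''(-L)\big\}\le Ce^{-cY^2},\qquad |Y|\le\pi\sigma .
\]
On $D_{e^{L/\sigma}}$ put $T=\Re W-L\ge0$. Then $|W-L|\le CT$, and Lemma \ref{lem:szego} gives
\[
\big|e^{-\Theta_x(W)}\big|\le\exp\big\{-\Theta_x(L)-T\,\Theta_x'(L)-cT^3\big\}\le Ce^{-|W|}.
\]
Hence $|\mathsf K_x(W,W')|\le Ce^{-|W|}$. By Hadamard's inequality the $\ell$-th term of the Fredholm series is at most $C^\ell\ell^{\ell/2}/\ell!$. Taking $|\epsilon|=1$ and using the maximum principle proves the first assertion.

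\emph{The limit.} Now let $0<\epsilon<1$. The circular arc of $D_{e^{L/\sigma}}$ has $|W|\ge c\sigma$ and length $O(\sigma)$, so it is negligible. The two other arcs, parametrized by $T$, have bounded derivatives and converge with them to the rays $L+(1\pm\ii)T$, traversed downward. The large circle of $\mathcal Z$ becomes the line $\Re Z=-L$, traversed upward. Keep the names $\mathcal W,\mathcal Z$ for the limit contours, including the small circles. By dominated convergence $Q_x(\epsilon)\to\det(\mathbf 1+\mathsf K)_{L^2(\mathcal W)}$, where
\[
\mathsf K(W,W')=\int_{\mathcal Z}\frac{e^{\Theta(Z)-\Theta(W)}}{W'-Z}\left(\frac1{W-Z}-\frac{\epsilon}{(Z+\epsilon)W}\right)\frac{dZ}{2\pi\ii}.
\]
On these contours $\Re Z\le-2\epsilon/3$ and $\Re W\ge-\epsilon/3$. So we may write
\[
\frac1{W'-Z}=\int_r^\infty e^{(\lambda-r)(Z-W')}\,d\lambda
\]
and apply $\det(\mathbf 1+AB)=\det(\mathbf 1+BA)$. Both factors are Hilbert-Schmidt after conjugation by $e^{\epsilon\lambda/2}$ and $e^{\Theta(W)/2}$. Up to transposition and conjugation by $e^{\varpi\lambda}$, the resulting kernel on $L^2(r,\infty)$ is
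\[
\int_{\mathcal W}\frac{dW}{2\pi\ii}\int_{\mathcal Z}\frac{dZ}{2\pi\ii}\;
\frac{e^{-(Z-\varpi)^3/3+\lambda(Z-\varpi)}}{e^{-(W-\varpi)^3/3+\mu(W-\varpi)}}\left(\frac1{W-Z}-\frac{\epsilon}{(Z+\epsilon)W}\right).
\]
The small circles do not contribute to the first term. It is the usual double integral for $-\KA(\lambda,\mu)$, the sign coming from the downward orientation. The second term factorizes. The substitutions $\omega=Z-\varpi$ and $\omega=\varpi-W$ turn it into $-\epsilon\,\Upsilon_{\varpi+\epsilon}(\lambda)\Upsilon_{-\varpi}(\mu)$, the small circles giving the two terms $\Upsilon^{(1)}$.
\end{proof}

\begin{Lemma}\label{lem:chi}
We have $\lim_{\epsilon\downarrow0}Q_\infty(\epsilon)/\epsilon=\chi_\varpi(r)$.
\end{Lemma}

\begin{proof}
The functions $\KA$ and $\Upsilon^{(2)}$ decay at $+\infty$ faster than any exponential, locally uniformly in the parameter. After conjugation by $e^{(\varpi+\epsilon/2)\lambda}$ the perturbation is a bounded operator of rank one, and so
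\[
\frac{Q_\infty(\epsilon)}{\epsilon}=F_2(r)\Big(\frac1\epsilon-\big\langle\Upsilon_{-\varpi},\Upsilon_{\varpi+\epsilon}\big\rangle-\big\langle\Upsilon_{\varpi+\epsilon},(\mathbf 1-\KA)^{-1}\KA\Upsilon_{-\varpi}\big\rangle\Big).
\]
Expand the first pairing into four terms. All pairings are continuous at $\epsilon=0$, except
\[
\big\langle\Upsilon^{(1)}_{-\varpi},\Upsilon^{(1)}_{\varpi+\epsilon}\big\rangle=\frac1\epsilon\,e^{((\varpi+\epsilon)^3-\varpi^3)/3-r\epsilon}=\frac1\epsilon+\varpi^2-r+O(\epsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:limit} and Vitali's theorem, $Q_x$ converges locally uniformly in $|\epsilon|<1$ to a holomorphic extension of $Q_\infty$. Since $Q_x(0)=0$, Lemma \ref{lem:chi} gives $Q_x'(0)\to\chi_\varpi(r)$. On the other hand, let $Y_x=(\eta_\varpi x-\HH)/\sigma$. Lemma \ref{lem:stat} gives
\[
Q_x'(0)=-\frac{\mathcal Q'(1)}\sigma=\E_1(r-Y_x)_++O(1/\sigma).
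\]
Thus $\E_1(r-Y_x)_+\to\chi_\varpi(r)$ for every real $r$. For $\delta>0$, convexity gives
\[
\frac{\E_1(r-Y_x)_+-\E_1(r-\delta-Y_x)_+}\delta\le\Pp(Y_x<r)\le\frac{\E_1(r+\delta-Y_x)_+-\E_1(r-Y_x)_+}\delta .
\]
Letting $x\to\infty$ and then $\delta\downarrow0$, we conclude that $\Pp(Y_x<r)\to\chi_\varpi'(r)=F_\varpi(r)$.
\end{proof}

\appendix

\section{Construction of contours}\label{app}

Both estimates hold for arbitrary $\beta_1,\dots,\beta_N\ge0$. Recall that $g(\theta)=\log(G(e^\theta)/G(1))$.

\begin{Lemma}\label{lem:circle}
For $0<\rho<\underline\alpha$ and real $\theta$,
\[
|G(\rho e^{\ii\theta})|\le G(\rho)\exp\{-(1-\cos\theta)\,g''(\log\rho)\}.
\]
\end{Lemma}

\begin{proof}
We treat the factors of $G$ separately. A row contributes $p(1-p)$ to $g''(\log\rho)$, where $p=\beta\rho/(1+\beta\rho)$, and
\[
\left|\frac{1+\beta\rho e^{\ii\theta}}{1+\beta\rho}\right|^2=1-2p(1-p)(1-\cos\theta)\le e^{-2p(1-p)(1-\cos\theta)}.
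\]
A column factor equals $\exp(-\sum_{k\ge1}c_kz^k)$ with $c_k=\frac{1-\nu^k}{k(1-q^k)\alpha^k}\ge0$. It contributes $-\sum k^2c_k\rho^k$ to $g''(\log\rho)$ and $\sum c_k\rho^k(1-\cos k\theta)$ to $\log|G(\rho e^{\ii\theta})/G(\rho)|$. It remains to use $1-\cos k\theta\le k^2(1-\cos\theta)$.
\end{proof}

Let $1\le\rho\le(1+\underline\alpha)/2$ and let $R$ be as in \eqref{R}. The loop $D_\rho$ consists of the two arcs
\[
w=\rho(1+\omega),\qquad \omega=\tau\pm\ii\sqrt{e^{2\tau}-(1+\tau)^2},\qquad 0\le\tau\le\log(R/\rho),
\]
joined by the arc of $|w|=R$ that passes through $R$. On the first two arcs $\omega=(1\pm\ii)\tau+O(\tau^2)$ is smooth in $\tau$, and
\begin{equation}\label{szego}
\log|w/\rho|=\Re\omega=\tau,\qquad |\omega|^2=e^{2\tau}-1-2\tau\ge2\tau^2,\qquad \Re(\omega^2)\le0 .
\end{equation}
The loop lies in $\Re w\ge\rho$, $|w|\le R$, and surrounds $[\underline\alpha,\overline\alpha]$.

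\begin{Lemma}\label{lem:szego}
There is $c>0$, independent of $x$, $N$ and $\rho$, such that for $w\in D_\rho$ and $\tau=\log|w/\rho|$,
\[
\log\left|\frac{G(w)}{G(\rho)}\right|-\tau\,g'(\log\rho)\ge c\,(x-1)\,\tau^3 .
\]
\end{Lemma}

\begin{proof}
The left side is additive over the factors of $G$. We show that each row contributes at least $0$ and each column at least $c\tau^3$.

\emph{The first two arcs.} A linear factor $1+bw$ contributes
\[
E(p)=\log|1+p\omega|-p\tau,\qquad p=\frac{b\rho}{1+b\rho}.
\]
For a row we have $0\le p<1$. By \eqref{szego} and comparison of power series,
\[
|1+p\omega|^2=1+2p\tau+p^2(e^{2\tau}-1-2\tau)\ge e^{2p\tau},
\]
so $E(p)\ge0$. A column contributes $\sum_{j\ge0}\big(E(-p_j)-E(-p_j')\big)$, where
\[
p_j=\frac{q^j\rho}{\alpha-q^j\rho},\qquad 0\le p_j'=\frac{q^j\nu\rho}{\alpha-q^j\nu\rho}\le\nu p_j .
\]
For $p>0$ and $\tau>0$, \eqref{szego} gives
\[
\frac{d}{dp}E(-p)=\frac{p\,\big(p\tau|\omega|^2-\Re(\omega^2)\big)}{|1-p\omega|^2}\ge\frac{2p^2\tau^3}{|1-p\omega|^2}.
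\]
Every term of the sum is therefore nonnegative. The term $j=0$ is at least $c\tau^3$, because $c\le p_0\le C$, $|\omega|\le C$ and $\sup\nu_y<1$.

\emph{The circular arc.} Here $\tau$ is constant, and $|1+\beta w|$ increases as $w$ moves toward $R$. So rows still contribute at least $0$. For a column put $\varphi(z)=(\alpha-z)/(\alpha-\nu z)$. The contribution is
\begin{equation}\label{arc}
\log\prod_{j\ge0}\frac{|\varphi(q^jw)|}{\varphi(q^j\rho)}+\tau\sum_{j\ge0}(p_j-p_j').
\end{equation}
By \eqref{R},
\[
|\alpha-w|^2-|\alpha-\nu w|^2=(1-\nu)\big((1+\nu)R^2-2\alpha\Re w\big)\ge0,
\]
so $|\varphi(w)|\ge1$. Next, $-\log\varphi$ has nonnegative Taylor coefficients in $|z|<\alpha$, and $|q^{j+1}w|\le q^j\rho$ by \eqref{R}. Hence $|\varphi(q^{j+1}w)|\ge\varphi(q^j\rho)$ for all $j\ge0$. The product in \eqref{arc} is thus at least $1$, and \eqref{arc} is at least $\tau(p_0-p_0')\ge c\tau^3$, since $\tau\le\log R$.
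\end{proof}

\end{document}
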